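# Solution of the Loewner chain equation on pseudoconvex Lipschitz domains in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every bounded pseudoconvex domain in $\mathbb C^2$ with Lipschitz boundary, the Loewner chain equation has a univalent solution with values in $\mathbb C^2$. The infinitesimal generator is arbitrary, and no Runge, finite type or topological condition is imposed on the domain. We also show that solutions need not obey any exponential bound, even on the ball.

## 1. Introduction and preliminaries

The existence of a Loewner chain with a prescribed generator in several variables has been established in steps. Consider first generators on the unit ball that vanish at the origin and have a constant linear part $A$. Graham, Hamada, Kohr and Kohr [GHKK1] solved the equation when $k_+(A)<2m(A)$, where $k_+(A)$ is the largest real part of an eigenvalue and $m(A)=\min_{\|z\|=1}\operatorname{Re}\langle Az,z\rangle$. Voda [V] and Arosio [A] removed this condition. For generators with no normalization, a solution exists on every complete hyperbolic manifold, but it takes values in an abstract manifold [ABHK].

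This left what Arosio, Bracci and Wold [ABW] call the main open problem: on a domain in $\mathbb C^n$, is there a univalent solution with values in $\mathbb C^n$? They answered it for starlike domains, and Hamada [Ha] did so for spirallike ones. Gorai and Paul [GP] recently extended the method and gave a non-Runge, non-contractible example. These proofs rest on a Runge embedding of the domain in a manifold where Andersén–Lempert theory applies.

We solve the problem for all bounded pseudoconvex Lipschitz domains in $\mathbb C^2$. This class contains every smoothly bounded pseudoconvex domain, including those of infinite type and those without a Stein neighborhood basis.

**Definition 1.1.** Let $D\subset\mathbb C^2$ be a domain. Let $h:D\times[0,\infty)\to\mathbb C^2$ be holomorphic in $z$ and measurable in $t$, with $\sup_K\|h(\cdot,t)\|$ locally integrable for each compact $K\subset D$. We call $h$ an *infinitesimal generator* if the problem
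$$\frac{\partial v}{\partial t}=-h(v,t)\quad\text{a.e. }t\ge s,\qquad v(z,s,s)=z \tag{1.1}$$
has a solution in $D$ for all $z\in D$ and $t\ge s\ge0$.

Every Herglotz vector field on a complete hyperbolic domain is of this kind, up to sign [AB]. The transition mappings $v_{s,t}=v(\cdot,s,t)$ are univalent, depend continuously on $(s,t)$, and satisfy $v_{s,t}=v_{u,t}\circ v_{s,u}$. The Loewner chain equation is
$$\frac{\partial f}{\partial t}(z,t)=Df(z,t)\,h(z,t)\quad\text{a.e. }t\ge0,\ z\in D. \tag{1.2}$$
Solutions are holomorphic in $z$ and locally absolutely continuous in $t$, locally uniformly in $z$. By the chain rule, (1.2) is equivalent to
$$f(\cdot,s)=f(\cdot,t)\circ v_{s,t},\qquad 0\le s\le t. \tag{1.3}$$

**Definition 1.2** ([ABHK]). The *Loewner range* of $h$ is the direct limit $M$ of the mappings $v_{s,t}$. It is a connected complex surface, the increasing union of domains $M_t$, with biholomorphisms $g_t:M_t\to D$ such that $g_t=v_{s,t}\circ g_s$ on $M_s$.

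We say that a surface *embeds* if it is biholomorphic to a domain in $\mathbb C^2$. If $F:M\to\mathbb C^2$ is univalent, then $F\circ g_t^{-1}$ satisfies (1.3). So our task is to show that $M$ embeds.

In Section 3, $D\subset\mathbb C^2$ is bounded and pseudoconvex with Lipschitz boundary, and $\delta(x)=\operatorname{dist}(x,\partial D)$. We use two facts about such domains.

**(L)** Each point of $\partial D$ has a neighborhood $U$, a unit vector $e$ and a constant $c>0$ such that $B(x+te,ct)\subset D$ for all $x\in\overline D\cap U$ and $0<t<c$.

**(H)** (Harrington [H]) There are a plurisubharmonic function $\rho$ on $D$ and constants $\eta,C>0$ with $C^{-1}\delta^\eta\le-\rho\le C\delta^\eta$.

The proof examines the limits of $g_t$ as $t\to\infty$. If they are all constant, the isotopy argument of [ABW] applies. The difficult case is a limit of rank one, whose image may be a complex curve in $\partial D$. There we rescale by the distance to the boundary. The sheets of $g_t(K)$ that separate at this scale turn out to be ordered, and the order lets us embed the limiting object in $\mathbb C^2$ (Proposition 3.7). This gives a theorem on increasing unions (Theorem 3.8) and the main result, Theorem 3.9. Section 2 supplies the embedding tools. In Section 4 we show that the growth estimate of [V] has no counterpart for time-dependent linear parts.

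The argument is two-dimensional and uses the Lipschitz hypothesis. We do not settle the problem of [ABW] for arbitrary complete hyperbolic domains.

## 2. Runge isotopies and tubes over Riemann surfaces

By an *isotopy* we mean a continuous path of univalent mappings defined on a fixed open set.

**Lemma 2.1.** *Let $M,N$ be Stein surfaces, $K\subset M$ a compact $\mathcal O(M)$-convex set, and $g$ a univalent mapping of a neighborhood $U$ of $K$ into $N$. If the $\mathcal O(N)$-hull of $g(K)$ lies in $g(U)$, then it equals $g(K)$.*

*Proof.* For $\phi\in\mathcal O(M)$, the function $\phi\circ g^{-1}$ is holomorphic near the hull. By the Oka–Weil theorem its modulus on the hull is at most $\max_K|\phi|$. So $g^{-1}$ maps the hull into $K$. ∎

A polynomially convex compact set has arbitrarily small polynomially convex neighborhoods. The lemma therefore gives the following *stability property*. If $g(K)\subset\mathbb C^2$ is polynomially convex, so is $\tilde g(\tilde K)$ whenever $\tilde g$ is close to $g$ on $U$ and $\tilde K$ is an $\mathcal O(M)$-convex compact set in a small neighborhood of $K$.

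We use the theorem of Forstnerič and Rosay [FR]: if $(\Phi_\lambda)_{0\le\lambda\le1}$ is a smooth isotopy near a compact set $K\subset\mathbb C^2$, with $\Phi_0=\mathrm{id}$ and every $\Phi_\lambda(K)$ polynomially convex, then $\Phi_1$ is a uniform limit on $K$ of automorphisms of $\mathbb C^2$. By stability, a continuous isotopy can be smoothed in $\lambda$, so continuity is enough. The next lemma is the exhaustion argument of [ABW]; see also [GP].

**Lemma 2.2.** *Let $M$ be a connected Stein surface, exhausted by $\mathcal O(M)$-convex compact sets $K_\nu\subset\operatorname{int}K_{\nu+1}$. Let $\psi_\nu$ be univalent mappings into $\mathbb C^2$, defined near $K_\nu$. Suppose that $\psi_\nu$ and $\psi_{\nu+1}$ are joined near $K_\nu$ by an isotopy under which the image of $K_\nu$ stays polynomially convex. Then $M$ embeds.*

*Proof.* The mapping $\psi_\nu\circ\psi_{\nu+1}^{-1}$ is a uniform limit of automorphisms on $\psi_{\nu+1}(K_\nu)$. So we can choose automorphisms $\Theta_\nu$ inductively, with $\Theta_{\nu+1}\circ\psi_{\nu+1}$ as close as we like to $\Theta_\nu\circ\psi_\nu$ on $K_\nu$. If the errors are small enough, the sequence converges to a mapping whose Jacobian is not identically zero. The limit is univalent by Hurwitz's theorem. ∎

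Let $S$ be an open Riemann surface and $C\subset S$ a compact, connected, smoothly bounded Runge subsurface. For a holomorphic mapping $\theta=(x,y)$ from a neighborhood of $C$ to $\mathbb C^2$, put
$$Q_C(\theta)=\prod_{\gamma}\int_\gamma x\,dy .$$
Here $\gamma$ runs over the sums of some, but not all, of the oriented boundary circles of $C$. An empty product is $1$.

**Lemma 2.3.** *If $\theta$ is an injective immersion and $Q_C(\theta)\ne0$, then $\theta(C)$ is polynomially convex.*

*Proof.* The polynomial hull of $\theta(C)$ is that of $\Gamma=\theta(\partial C)$. By Stolzenberg's theorem [S], $\widehat\Gamma\setminus\Gamma$ is a purely one-dimensional analytic subset of $\mathbb C^2\setminus\Gamma$. One of its irreducible components is $\theta(\operatorname{int}C)$. Suppose that $V$ is another.

Let $A$ be the image of a thin two-sided collar of $\partial C$. It is a closed complex curve in a neighborhood of $\Gamma$. The closure of $V\setminus A$ meets $A$ in a subset of $\Gamma$ together with a countable set, hence in a set of area zero. By Bishop's theorem [B], this implies that the closure is analytic near $\Gamma$.

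Each half of each collar either lies in $V$ or meets $V$ in a discrete set. No inner half lies in $V$, since $V\ne\theta(\operatorname{int}C)$. So near $\Gamma$ the set $\overline V$ consists of an analytic curve and the outer halves of some of the collars. Thus $V$ has boundary $-\theta(\gamma)$ in the sense of currents, where $\gamma$ is a sum of distinct boundary circles.

If $\gamma$ contains none or all of the circles, then $\overline V$ or $\overline V\cup\theta(C)$ is a compact analytic curve in $\mathbb C^2$, which is impossible. Otherwise $\int_\gamma x\,dy=-\int_V dx\wedge dy=0$, contrary to the hypothesis. ∎

**Proposition 2.4.** *Let $C_1\Subset C_2\Subset\cdots$ be an exhaustion of $S$ by subsurfaces as above. Let $\theta_\nu$ be a univalent mapping into $\mathbb C^2$, defined near $C_\nu\times\{0\}$ in $S\times\mathbb C$. Suppose that $\theta_\nu$ and $\theta_{\nu+1}$ are isotopic near $C_\nu\times\{0\}$. Then $S\times\mathbb C$ embeds.*

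*Proof.* Fix $C=C_\nu$ and a relatively compact neighborhood $N$ of $C\times\{0\}$. By restriction to the zero section, $Q_C$ is a continuous polynomial on the Banach space $H^\infty(N)^2$.

No factor of $Q_C$ vanishes identically. Indeed, each $\gamma$ is nonzero in $H_1(C)$, and hence in $H_1(S)$ because $C$ is Runge. So some holomorphic $1$-form on $S$ has a nonzero period on $\gamma$. We can write this form as $x\,dy$, taking for $y$ a holomorphic function without critical points (Gunning–Narasimhan).

After small perturbations, which do not affect the isotopy classes, we may thus assume that $Q_{C_\nu}(\theta_\nu)\ne0$ and $Q_{C_\nu}(\theta_{\nu+1})\ne0$ for all $\nu$. The mappings that are univalent near a given compact subset of $N$ form an open set in $H^\infty(N)^2$. The zero set of a nonzero polynomial does not disconnect any component of this open set. So there is an isotopy $\theta_{\nu,\lambda}$ from $\theta_\nu$ to $\theta_{\nu+1}$ along which $Q_{C_\nu}\neq0$.

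By Lemma 2.3, stability and compactness, there is $r_\nu>0$ such that $\theta_{\nu,\lambda}(C_\nu\times\{|w|\le r\})$ is defined and polynomially convex for all $\lambda$ and all $r\le r_\nu$. Choose a decreasing sequence $\epsilon_\nu>0$ with $\nu\epsilon_\nu\le r_\nu$, and put
$$K_\nu=C_\nu\times\{|w|\le\nu\},\qquad \psi_\nu(s,w)=\theta_\nu(s,\epsilon_\nu w).$$
The mappings $\theta_{\nu,\lambda}\big(s,((1-\lambda)\epsilon_\nu+\lambda\epsilon_{\nu+1})w\big)$ form the isotopies required in Lemma 2.2. ∎

Let $\iota:S\to\mathbb C^2$ be an injective holomorphic immersion. Since $S$ is Stein, there is a holomorphic mapping $\mathbf n:S\to\mathbb C^2$ that is everywhere transverse to $\iota$. The mapping
$$E(z,w)=\iota(z)+w\,\mathbf n(z) \tag{2.1}$$
is univalent near each compact subset of $S\times\{0\}$. Taking $\theta_\nu=E$ gives the following corollary. For proper embeddings it is due to Forstnerič and Wold [FW].

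**Corollary 2.5.** *If $S$ admits an injective holomorphic immersion in $\mathbb C^2$, then $S\times\mathbb C$ embeds.*

## 3. Solution of the Loewner chain equation

The first two lemmas will settle the case of constant limits. For complete hyperbolic domains, the first is obtained in [ABW] from the Docquier–Grauert theorem.

**Lemma 3.1.** *The Loewner range $M$ is Stein.*

*Proof.* Let $K\subset D$ be compact and $\mathcal O(D)$-convex, and let $s<t$. Choose an $\mathcal O(D)$-convex compact set $L$ containing $v_{s,u}(K)$ for all $u\in[s,t]$. If $s\le u\le u'\le t$ and $u'-u$ is small, then $v_{u,u'}$ is close to the identity near $L$, so $L\subset v_{u,u'}(D)$. By Lemma 2.1, convexity of $v_{s,u}(K)$ then implies convexity of $v_{s,u'}(K)$. After finitely many steps we find that $v_{s,t}(K)$ is $\mathcal O(D)$-convex.

Hence $M_s$ is Runge in $M_t$. An increasing union of Stein manifolds, each Runge in the next, is Stein. ∎

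**Lemma 3.2.** *There is $\epsilon_0>0$ such that $\widehat K\subset D$ for every compact $K\subset D$ of diameter less than $\epsilon_0$.*

*Proof.* Away from the boundary, use $\widehat K\subset\operatorname{conv}K$. Near the boundary we may assume that $K$ lies in one of finitely many neighborhoods given by (L).

Put $t_0=c/2$. The sets $K+te$, $0\le t\le t_0$, lie in $D$ at distance at least some $d>0$ from $\partial D$. If $\epsilon_0<ct_0$, then $\widehat K+t_0e\subset D$.

The set of $t\in[0,t_0]$ with $\widehat K+te\subset D$ is open. For such $t$, the Oka–Weil theorem shows that $\widehat K+te$ is the $\mathcal O(D)$-hull of $K+te$. By the Cartan–Thullen theorem its distance from $\partial D$ is at least $d$. So this set of $t$ is also closed, and it contains $0$. ∎

We turn to limits of *rank one*, that is, nonconstant holomorphic mappings $\Pi:M\to Y$ between surfaces, with $M$ connected and with Jacobian identically zero.

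Near $p\in M$, the image of such a mapping is an irreducible germ of a curve, which we call the *branch at $p$*. To see this, take a disc through $p$ on which $\Pi$ is nonconstant, and let $F=0$ define its image. By the constant rank theorem, $F\circ\Pi$ vanishes near a generic point of the disc, and hence near $p$.

Suppose that all branches are smooth and that any two branches through the same point of $Y$ coincide. Then the branches make $\Pi(M)$ an injectively immersed Riemann surface, and $\Pi$ is an open holomorphic mapping onto it.

The next lemma adapts the retraction argument of Fornæss and Sibony [FS]. It uses Nishino's theorem [N]: a holomorphic submersion of a Stein surface onto a disc, all of whose fibres are biholomorphic to $\mathbb C$, is a product.

**Lemma 3.3.** *Let $M,Y$ be Stein surfaces and let $\Pi:M\to Y$ have rank one. Suppose that each $y\in\Pi(M)$ has a neighborhood $W$ with univalent mappings $e_j:W\to M$ such that*

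*(a) every point of $\Pi^{-1}(y)$ has a neighborhood on which $e_j^{-1}$ is defined for large $j$ and converges uniformly to $\Pi$;*

*(b) a subsequence of $\Pi\circ e_j$ converges uniformly near $y$.*

*Then $S=\Pi(M)$ is an injectively immersed Riemann surface and $M\cong S\times\mathbb C$.*

*Proof.* Let $r$ be the limit in (b). By (a), $r\circ\Pi=\Pi$ near each point of $\Pi^{-1}(y)$. So $r$ fixes every branch through $y$ pointwise. Since $\det Dr(y)=0$, we have $Dr(y)\ne I$, and the fixed points of $r$ near $y$ lie on a smooth curve. Every branch through $y$ is therefore this curve. This proves the first assertion.

Choose coordinates $(z,w)$ centered at $y$ in which the curve is $w=0$. On a small connected neighborhood of $y$, the identity theorem gives $\Pi\circ e_j=(r_j,0)$, and $r_j(z,0)\to z$. Thus $(r_j,w)$ are coordinates on a fixed neighborhood of $y$ for large $j$. In particular $\Pi:M\to S$ is a submersion along $\Pi^{-1}(y)$.

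The set $\{r_j=0,\ |w|<\epsilon\}$ is a disc, with $\epsilon$ independent of $j$, and $e_j$ maps it injectively into $\Pi^{-1}(y)$. By (a), any given compact subset of the fibre lies in the image of the part $|w|<\epsilon_j$, where $\epsilon_j\to0$. So the fibre is connected, simply connected and not hyperbolic. As $M$ is Stein, the fibre is $\mathbb C$.

By Nishino's theorem, $M$ is an affine line bundle over $S$. Such a bundle is trivial, because $S$ is an open Riemann surface. ∎

From here through Proposition 3.7 we work in the following setting. The connected surface $M$ is an increasing union of domains $M_j$. The biholomorphisms $g_j:M_j\to D$ converge locally uniformly to a mapping $g$ of rank one, and $g(M)\subset\partial D$. We pass to subsequences freely.

**Lemma 3.4.** *We have $g=\iota\circ P$, where $P$ is a holomorphic mapping of $M$ onto a Riemann surface $Z$ and $\iota:Z\to\mathbb C^2$ is an injective immersion. The vectors $e$ in (L) are transverse to $\iota$.*

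*Proof.* Let $V$ and $\tilde V=\{F=0\}$ be branches through $a\in\partial D$, with $F$ reduced. For small $t>0$ we have $V+te\subset D$, so $x\mapsto F(x+te)$ has no zeros on $V$. Since $F(a)=0$, Hurwitz's theorem on the normalization of $V$ gives $F|_V=0$. Hence $V=\tilde V$.

Now $F(x+te)/t\to\partial_eF(x)$ on $V$. So $\partial_eF$ is either zero-free or identically zero on $V$. In the second case $V$ would be a germ of the line $a+\mathbb Ce$, which enters $D$. Thus $\partial_eF(a)\ne0$. ∎

Let $E$ be the mapping (2.1) for $Z$. On each compact subset of $M$ and for large $j$ we can write
$$g_j=E(z_j,w_j),\qquad z_j\to P,\quad w_j\to0 .$$

Fix a closed coordinate ball $K_0\subset M$. Define $\delta_j>0$ by requiring that the negative plurisubharmonic function
$$u_j=\delta_j^{-\eta}\,\rho\circ g_j$$
has supremum $-1$ on $K_0$. Then $\delta_j\to0$. The compactness theorem for plurisubharmonic functions shows that
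$$(u_j)\text{ is relatively compact in }L^1_{\rm loc}(M). \tag{3.1}$$
Every limit is at most $-1$ on the interior of $K_0$, so it is strictly negative by the maximum principle. Hartogs' lemma and (H) now give, for each compact $K$ and large $j$,
$$\delta\circ g_j\ge c_K\,\delta_j\quad\text{on }K,\qquad c_K>0. \tag{3.2}$$

A *sheet at* $p\in M$ is a sequence of holomorphic functions $q_j$, defined for large $j$ on a fixed neighborhood of $P(p)$, such that
$$w_j-q_j\circ z_j=O(\delta_j)\quad\text{uniformly near }p .$$
If $V$ is any neighborhood of $p$, then $z_j(V)$ contains a fixed neighborhood of $P(p)$ for large $j$. It follows that, near $P(p)$, the functions $q_j$ tend to $0$ and any two sheets at $p$ differ by $O(\delta_j)$.

The next lemma is the key step. It says that two sheets which are far apart at scale $\delta_j$ cannot lie one above the other in the inward direction.

**Lemma 3.5.** *Each $z_0\in Z$ has a neighborhood $U_0$ and constants $b\ne0$, $\epsilon>0$ with the following property. Let $(q_j)$ and $(\tilde q_j)$ be sheets at $p$ and $\tilde p$, where $P(p)=P(\tilde p)\in U_0$. Then there are $R$ and a neighborhood of $P(p)$ on which, for large $j$, the function*
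$$d_j=\frac{\tilde q_j-q_j}{b\,\delta_j}$$
*omits the set $\{\pm re^{i\vartheta}: r\ge R,\ |\vartheta|\le\epsilon\}$.*

*Proof.* Take $e$ and $c$ from (L) at $\iota(z_0)$, and use a local coordinate on $Z$. Let $b$ be the $w$-component of $DE(z_0,0)^{-1}e$. It is nonzero by Lemma 3.4. Let $\Lambda$ be a Lipschitz constant for $E$ near $(z_0,0)$, and put $\kappa=c/(8\Lambda)$.

Choose $U_0$ so small that, for $z\in U_0$ and small $|w|$ and $t>0$,
$$E(z,w)+te=E(z^*,w^*),\qquad |z^*-z|\le Ct,\quad |w^*-w-bt|\le\kappa t. \tag{3.3}$$
Choose $\epsilon$ so that $|b|\,|e^{i\vartheta}-1|\le\kappa$ for $|\vartheta|\le\epsilon$.

Let $V,\tilde V$ be neighborhoods of $p,\tilde p$ on which the two sheet estimates hold. Let $U\Subset U_0\cap P(V)\cap P(\tilde V)$ be a small disc centered at $P(p)$. Suppose the assertion fails. Then, along a subsequence, $d_j$ takes a value $\pm R_je^{i\vartheta_j}$ in the concentric disc of half the radius, with $R_j\to\infty$ and $|\vartheta_j|\le\epsilon$. After interchanging the sheets if necessary, the sign is $+$.

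Let $T_j$ be the component through this point of
$$\{z\in\overline U: d_j(z)\in e^{i\vartheta_j}[R_j,\infty)\}.$$
It reaches $\partial U$. This is clear if $d_j$ is constant. Otherwise $|d_j|$ cannot attain its maximum over $T_j$ at a point of $U$, because the ray could be lifted further from there.

For $z\in T_j$ put $t=\delta_j|d_j(z)|$. Then $t\ge R_j\delta_j$, while $t\to0$ uniformly, and $\tilde q_j(z)-q_j(z)=bte^{i\vartheta_j}$. Apply (3.3) with $w=q_j(z)$. The derivatives of $\tilde q_j$ tend to $0$ near $\overline U$, so for large $j$
$$|w^*-\tilde q_j(z^*)|\le3\kappa t .$$

There is a point $x\in g_j(V)\subset D$ within $O(\delta_j)$ of $E(z,q_j(z))$. Let $p^*$ be any point of $\tilde V$ with $z_j(p^*)=z^*$. Then $g_j(p^*)$ is within $O(\delta_j)$ of $E(z^*,\tilde q_j(z^*))$. Hence
$$\|g_j(p^*)-(x+te)\|\le 3\Lambda\kappa t+O(\delta_j)\le ct/2 .$$
By (L), $\delta(g_j(p^*))\ge ct/2\ge cR_j\delta_j/2$.

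As $z$ runs over $T_j$, the point $z^*$ runs over a continuum $T_j^*$ whose diameter is bounded below. By (H) we have shown that
$$u_j\le-c_1R_j^\eta\quad\text{on }\tilde V\cap z_j^{-1}(T_j^*). \tag{3.4}$$

We may assume that $T_j^*$ converges to a nondegenerate continuum in $\overline U$. Since $P$ has only countably many critical values, this continuum contains $P(p_1)$ for some $p_1\in\tilde V$ with $dP(p_1)\ne0$. Complete $P$ to coordinates $(P,y)$ at $p_1$. For large $j$, the pair $(z_j,y)$ maps a neighborhood of $p_1$ biholomorphically onto a fixed small bidisc.

On each slice $y=\text{const}$, inequality (3.4) holds on a continuum crossing a fixed annulus. Beurling's estimate for harmonic measure then gives $u_j\le-c_2R_j^\eta$ on a fixed neighborhood of $p_1$. This contradicts (3.1). ∎

By Montel's theorem the functions $d_j$ form a normal family. If a subsequence tends to $\infty$, then so does $|\operatorname{Im}d_j|$.

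**Lemma 3.6.** *There is a sheet at every point of $M$.*

*Proof.* Assume first that $dP(p)\ne0$, and let $(P,y)$ be coordinates at $p$ with $y(p)=0$. Let $J_j$ be the Jacobian of $g_j$ in these coordinates. Take $e$ from (L) at $g(p)$, and a nonzero linear form $\ell$ with $\ell(e)=0$. By Lemma 3.4, $(\ell\circ g_j,y)$ are coordinates on a fixed neighborhood of $p$ for large $j$.

So through each point $p'$ near $p$ there is a disc, of fixed radius in $y$, which $g_j$ maps univalently into the line $g_j(p')+\mathbb Ce$. The derivative at the center is comparable to $|J_j(p')|$. By Koebe's theorem, $g_j(p')-te\in D$ for $t=c_1|J_j(p')|$. Now (L) gives $\delta(g_j(p'))\ge ct$, and (H) gives
$$|J_j|^\eta\le C\delta_j^\eta\,|u_j|\quad\text{near }p .$$
The left side is plurisubharmonic. The mean value inequality and (3.1) therefore imply $J_j=O(\delta_j)$ near $p$.

In the coordinates $(z_j,y)$ this says that $\partial w_j/\partial y=O(\delta_j)$. Hence the image of the curve $y=0$ under $(z_j,w_j)$ is the graph of a sheet at $p$. Any curve through $p$ transverse to the fibre of $P$ can serve as $y=0$.

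Now let $dP(p)=0$. Choose coordinates $(x,y)$ centered at $p$, and a coordinate on $Z$, such that $P(x,0)=x^m$. Take $r$ so small that the disc $|z|\le(2r)^m$ lies in the set $U_0$ of Lemma 3.5 for $z_0=P(p)$. For $|z|<(3r/2)^m$ and large $j$, the equation $z_j(x,0)=z$ has $m$ roots in $|x|<2r$. Let $q_j(z)$ be the mean of $w_j(x,0)$ over these roots. This is a holomorphic function of $z$.

For $x$ in an annulus around $|x|=r$, let $W_j(x)$ be the value of $w_j(\cdot,0)$ at the root of $z_j(\cdot,0)=x^m$ that is close to $x$. By the first part, the local branches of $W_j(z^{1/m})$ are sheets at the points $(x,0)$. With $\omega=e^{2\pi i/m}$, put
$$d_j(x)=\frac{W_j(\omega x)-W_j(x)}{b\,\delta_j}.$$
By Lemma 3.5 these functions form a normal family on the annulus. If a subsequence tended to $\infty$, then $\operatorname{Im}d_j$ would have a constant sign on $|x|=r$. This is impossible, since $\sum_{k=0}^{m-1}d_j(\omega^kx)=0$.

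So $(d_j)$ is locally bounded, and $q_j(x^m)=W_j(x)+O(\delta_j)$. Consequently $w_j-q_j\circ z_j=O(\delta_j)$ on $\{|x|=r,\ |y|\le r'\}$ for some $r'>0$. The maximum principle in $x$ extends this estimate to a neighborhood of $p$. ∎

**Proposition 3.7.** *If $M$ is Stein, then $M$ embeds.*

*Proof.* **Step 1: the rescaled limit.** Cover $M$ by countably many open sets $V_\alpha$ such that $U_\alpha=P(V_\alpha)$ is a disc carrying functions $q_j^\alpha$ that form a sheet at every point of $V_\alpha$. By Lemma 3.5 and a diagonal argument we may assume the following.

- The functions $\xi_j^\alpha=(w_j-q_j^\alpha\circ z_j)/\delta_j$ converge on $V_\alpha$.
- On each component of $U_\alpha\cap U_\gamma$, the functions $(q_j^\gamma-q_j^\alpha)/\delta_j$ converge either to a holomorphic function $c_{\alpha\gamma}$ or to $\infty$.

Glue the discs $U_\alpha$ along the components where the limit is finite. This identification is an equivalence relation. The quotient $\Sigma$ is Hausdorff, because we glue along entire components. It is a Riemann surface with a local biholomorphism $\tau:\Sigma\to Z$.

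Two sheets at the same point differ by $O(\delta_j)$, so $P$ lifts to a holomorphic surjection $\tilde P:M\to\Sigma$. Thus $\Sigma$ is connected. It is noncompact, since it immerses in $\mathbb C^2$.

The functions $c_{\alpha\gamma}$ form a Cousin cocycle on $\Sigma$, so $c_{\alpha\gamma}=c_\gamma-c_\alpha$ with $c_\alpha\in\mathcal O(U_\alpha)$. Replacing $q_j^\alpha$ by $q_j^\alpha-\delta_jc_\alpha$, we may assume that all $c_{\alpha\gamma}$ vanish. The limits of the $\xi_j^\alpha$ then agree and define $\xi\in\mathcal O(M)$. Put
$$\Pi=(\tilde P,\xi):M\to\Sigma\times\mathbb C .$$
Near *every* point that $\tilde P$ sends into the copy of $U_\alpha$ in $\Sigma$, we have
$$\Pi=\lim_{j\to\infty}\Big(z_j,\ \frac{w_j-q_j^\alpha\circ z_j}{\delta_j}\Big). \tag{3.5}$$

**Step 2: $\Sigma\times\mathbb C$ embeds.** The set
$$\mathcal D=\{(s,\tilde s)\in\Sigma\times\Sigma: s\ne\tilde s,\ \tau(s)=\tau(\tilde s)\}$$
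is closed in $\Sigma\times\Sigma$. Consider a point of $\mathcal D$ whose entries lie in the copies of $U_\alpha$ and $U_\gamma$. Near it, $(q_j^\gamma-q_j^\alpha)/\delta_j\to\infty$. By Lemma 3.5, along a subsequence and for one of the constants $\mu=\pm i/b$,
$$\operatorname{Re}\big(\mu\,(q_j^\gamma-q_j^\alpha)\big)/\delta_j\to+\infty \tag{3.6}$$
uniformly near that point. This statement does not depend on the choice of $\alpha$ and $\gamma$, and it is preserved by convex combinations of the constants $\mu$. A diagonal argument and a partition of unity therefore give a continuous function $\mu$ on $\mathcal D$ for which (3.6) holds locally uniformly.

For a compact set $C\subset\Sigma$, let $\mathcal F(C)$ be the set of functions $\sigma$ holomorphic near $C$ such that
$$\operatorname{Re}\big(\mu(s,\tilde s)\,(\sigma(\tilde s)-\sigma(s))\big)>0\quad\text{on }\mathcal D\cap(C\times C).$$
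This set is convex, and we claim that it is not empty.

Let $(\chi_\alpha)$ be a smooth partition of unity on $\Sigma$ subordinate to the discs. On a relatively compact neighborhood of $C$ we have $\bar\partial\sum_\alpha\chi_\alpha q_j^\alpha=O(\delta_j)$. Solving the $\bar\partial$-equation with uniform estimates, we obtain holomorphic functions $\sigma_j$ near $C$ with $\sigma_j-q_j^\alpha=O(\delta_j)$ locally. By (3.6) and compactness, $\sigma_j\in\mathcal F(C)$ for large $j$.

By Corollary 2.5 there is a univalent mapping $\Psi:Z\times\mathbb C\to\mathbb C^2$. For $\sigma\in\mathcal F(C)$, the local biholomorphism
$$\theta_\sigma(s,w)=\Psi\big(\tau(s),\ \sigma(s)+w\big)$$
is injective on $C\times\{0\}$, and hence near it. Take an exhaustion $(C_\nu)$ of $\Sigma$ as in Proposition 2.4, and choose $\sigma_\nu\in\mathcal F(C_\nu)$. The segment from $\sigma_\nu$ to $\sigma_{\nu+1}$ lies in $\mathcal F(C_\nu)$, so it gives an isotopy from $\theta_{\sigma_\nu}$ to $\theta_{\sigma_{\nu+1}}$. By Proposition 2.4, $\Sigma\times\mathbb C$ embeds.

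**Step 3: conclusion.** Suppose first that the Jacobian of $\Pi$ is not identically zero. If $\Pi(p)=\Pi(\tilde p)$, then (3.5) exhibits $\Pi$ near $\{p,\tilde p\}$ as a nondegenerate limit of injective mappings. Hurwitz's theorem gives $p=\tilde p$. So $\Pi$ is univalent and $M$ embeds.

Otherwise $\Pi$ has rank one, and we check the hypotheses of Lemma 3.3. Let $y=\Pi(p)$ with $p\in V_\alpha$, and put
$$e_j(z,\zeta)=g_j^{-1}\big(E(z,\ q_j^\alpha(z)+\delta_j\zeta)\big).$$
For $z$ close to $P(p)$ and $j$ large, there is $p'$ close to $p$ with $z_j(p')=z$. Then $\xi_j^\alpha(p')$ is close to $\xi(p)$. By (3.2), $e_j$ is therefore defined and univalent on a fixed neighborhood $W$ of $y$. Condition (a) is (3.5).

For (b), choose a small disc $U'\Subset U_\alpha$ about $P(p)$ over which the branch of $\Pi$ at $p$ is the zero set of a Weierstrass polynomial in $\zeta$. The mappings $g\circ e_j$ are uniformly bounded, and they send the points $e_j^{-1}(p)\to y$ to $g(p)$. So if $W$ is small and connected, they map $W$ into a small neighborhood of $g(p)$.

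They also map an open part of $W$ into the branch of $g$ at $p$. By the identity theorem they map all of $W$ into it. Thus $P\circ e_j(W)\subset U'$, and by uniqueness of lifts $\tilde P\circ e_j(W)$ lies in the copy of $U_\alpha$. The identity theorem, applied now to the Weierstrass polynomial, shows that the functions $\xi\circ e_j$ are uniformly bounded. Montel's theorem gives (b).

Hence $M\cong S\times\mathbb C$, where $S$ is injectively immersed in $\Sigma\times\mathbb C$. By Step 2, $S$ is injectively immersed in $\mathbb C^2$, and Corollary 2.5 completes the proof. ∎

We can now treat every nonconstant limit. No isotopy is assumed in the next theorem.

**Theorem 3.8.** *Let $D\subset\mathbb C^2$ be a bounded pseudoconvex domain with Lipschitz boundary. Let a Stein surface $M$ be an increasing union of domains $M_j$, with biholomorphisms $g_j:M_j\to D$. If $(g_j)$ has a nonconstant limit point, then $M$ is biholomorphic to a domain in $\mathbb C^2$.*

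*Proof.* We may assume that $g_j\to g$ with $g$ nonconstant. If the Jacobian of $g$ is not identically zero, then $g$ is univalent by Hurwitz's theorem. So let $g$ have rank one.

Suppose that $g(p)\in\partial D$ for some $p$. Then the negative plurisubharmonic functions $\rho\circ g_j$ tend to $0$ at $p$, and hence in $L^1_{\rm loc}(M)$. By (H), $g(M)\subset\partial D$, and Proposition 3.7 applies.

Otherwise $g(M)\subset D$. Apply Lemma 3.3 with $Y=\mathbb C^2$, $\Pi=g$ and $e_j=g_j^{-1}$; condition (b) holds because $g$ is bounded. Corollary 2.5 then shows that $M$ embeds. ∎

**Theorem 3.9.** *Let $D\subset\mathbb C^2$ be a bounded pseudoconvex domain with Lipschitz boundary, and let $h$ be any infinitesimal generator on $D$. Then (1.2) has a solution $f:D\times[0,\infty)\to\mathbb C^2$ such that every $f(\cdot,t)$ is univalent. The domain $\Omega=\bigcup_{t\ge0}f(D,t)$ is pseudoconvex, and every solution of (1.2) has the form $\Phi\circ f$ with $\Phi$ holomorphic on $\Omega$.*

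*Proof.* The Loewner range $M$ is Stein by Lemma 3.1. Since $D$ is bounded, the mappings $g_t$ form a normal family. If they have a nonconstant limit point as $t\to\infty$, then $M$ embeds by Theorem 3.8.

Otherwise $\operatorname{diam}g_t(K)\to0$ for every compact $K\subset M$. Exhaust $M$ by $\mathcal O(M)$-convex compact sets $K_\nu$. Choose $t_1<t_2<\cdots$ so that $K_\nu\subset M_{t_\nu}$ and $\operatorname{diam}g_t(K_\nu)<\epsilon_0$ for all $t\ge t_\nu$. For these $t$, Lemma 3.2 shows that the polynomial hull of $g_t(K_\nu)$ lies in $D=g_t(M_t)$. By Lemma 2.1, $g_t(K_\nu)$ is polynomially convex. Lemma 2.2, with the isotopies $(g_t)_{t_\nu\le t\le t_{\nu+1}}$, shows that $M$ embeds.

In either case let $F:M\to\mathbb C^2$ be univalent, and put $f(\cdot,t)=F\circ g_t^{-1}$. Then (1.3) holds, and $\Omega=F(M)$ is Stein. If $\tilde f$ is another solution, (1.3) shows that the mappings $\tilde f(\cdot,t)\circ f(\cdot,t)^{-1}$ agree on their common domains. They define $\Phi$. ∎

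**Corollary 3.10.** *Let $D$ be as in Theorem 3.9, and let $(v_t)_{t\ge0}$ be a continuous semigroup of holomorphic self-mappings of $D$. Then there are a domain $\Omega\subset\mathbb C^2$, a one-parameter group $(\Psi_t)$ of automorphisms of $\Omega$, and a univalent mapping $f_0:D\to\Omega$ with $f_0\circ v_t=\Psi_t\circ f_0$ for $t\ge0$.*

*Proof.* Apply Theorem 3.9 to the generator of the semigroup. For $t\ge0$ define $\Psi_t(f(z,s))=f(v_t(z),s)$. This is well defined by (1.3), and its inverse is $f(z,s)\mapsto f(z,s+t)$. ∎

**Example 3.11.** Limits in a boundary curve do occur, and they obstruct a direct use of Lemma 2.2. For $a>\pi$ consider the truncated worm domain (cf. [DF])
$$D=\{(z,w): |w-e^{i\log|z|^2}|<1,\ |\log|z|^2|<a\}.$$
It is pseudoconvex with Lipschitz boundary, and it carries the semigroup $v_t(z,w)=(z,e^{-t}w)$. The limit of $v_t$ maps $D$ onto the annulus $w=0$ in $\partial D$.

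The two circles $\{\log|z|^2=\pm\pi,\ w=-1\}$ lie in $D$. Their images under $v_t$ bound an annulus in the line $w=-e^{-t}$, and this annulus leaves $D$. So if a compact set $K\subset D$ contains the two circles, then $v_t(K)$ is never polynomially convex. For large $t$ it is not even holomorphically convex in a given neighborhood of the limit annulus.

## 4. Growth of solutions on the ball

When $h(0,t)=0$ and $Dh(0,t)=A$ is constant with $m(A)>0$, Voda's theorem [V] gives a Loewner chain on the ball that grows at most exponentially in $t$ on compact sets. The same is true for diagonal $Dh(0,t)$ with entries in $[1,\beta]$, provided that $\beta<2$ [GHKK2]. The chains of Theorem 3.9 come with no such estimate. We show that none is possible once $\beta>2$.

The example uses long alternating blocks of linear contraction, a device familiar from the study of non-autonomous basins [AAF]. The use of Hénon mappings and their Green functions in that subject goes back to Fornæss [F].

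**Theorem 4.1.** *Let $\beta>2$ and $\theta=(2\beta-1)/(\beta-2)$. There is an infinitesimal generator on the unit ball of $\mathbb C^2$, with $h(0,t)=0$ and $Dh(0,t)$ diagonal with entries in $[1,\beta]$, that has the following property. If a solution of (1.2) satisfies*
$$\|f(z,t)\|\le C\exp(Ct^\alpha),\qquad \|z\|\le\tfrac12,\ t\ge0,$$
*for some $0<\alpha<1+\log2/\log\theta$, then it is constant.*

*Proof.* Put $L=3/(\beta-2)$, so that $\theta=2+L$. Define $s_1=1$, $t_1=0$ and
$$s_{j+1}=\theta s_j+1,\qquad t_{j+1}=t_j+Ls_j+1 .$$
For $j\ge2$, both $s_j$ and $t_j$ are comparable to $\theta^j$.

On $[t_j,t_{j+1})$ write $(a,b)=(z_1,z_2)$ if $j$ is odd, and $(a,b)=(z_2,z_1)$ if $j$ is even. In these coordinates let $h=(a,\beta b)$ during the first $Ls_j$ units of time, and $h=(a,\,2b-a^2)$ during the last unit. Then $\operatorname{Re}\langle h(z,t),z\rangle\ge0$ on the ball, so $h$ is a generator. The last unit of time acts by
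$$(a,b)\mapsto\big(e^{-1}a,\ e^{-2}(b+a^2)\big).$$

On $\mathbb C^2$ with coordinates $(x_1,x_0)$, define polynomials by the Hénon recursion $x_{j+1}=x_j^2+x_{j-1}$. Since $1+\beta L=2\theta$, the transition mapping from $t_j$ to $t_{j+1}$ sends
$$(a,b)=(e^{-2s_j}x_j,\ e^{-s_j}x_{j-1})\quad\text{to}\quad(e^{-s_{j+1}}x_j,\ e^{-2s_{j+1}}x_{j+1}).$$
On compact sets $\log^+|x_j|=O(2^j)$, while $\theta>2$. So the Loewner range is $\mathbb C^2$, with $g_{t_j}=(e^{-2s_j}x_j,\,e^{-s_j}x_{j-1})$ up to the order of the coordinates.

Each component of a solution therefore corresponds to an entire function $F$. Put $\phi=\log(1+|F|^2)$. For $|\zeta|=1$, the curve $x_j=\zeta$ is parametrized by $x_{j-1}$, and the growth hypothesis gives $\phi\le Ct_j^\alpha$ on its part $|x_{j-1}|\le e^{s_j}/4$. A fixed compact set $K$ meets this curve only where $\log^+|x_{j-1}|\le C2^j$. By Jensen's formula,
$$2^{-j}\int_{K\cap\{x_j=\zeta\}}dd^c\phi\ \le\ \frac{C\,2^{-j}\,t_j^\alpha}{s_j-C2^j}\ \longrightarrow\ 0, \tag{4.1}$$
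uniformly in $\zeta$, because $\theta^{\alpha-1}<2$.

The functions $2^{-j}\log^+|x_j|$ converge locally uniformly to the Green function $G\ge0$ of the Hénon mapping. It is continuous and plurisubharmonic, and it vanishes exactly where the sequence $(x_j)$ is bounded [BS]. Averaging (4.1) over $\zeta$ gives $dd^cG\wedge dd^c\phi=0$.

Suppose that $F$ is not constant. Since $dd^c\phi$ is an average of the currents $[F=w]$, the function $G$ is harmonic on almost every level curve of $F$. By continuity it is harmonic on all of them. As $G(0)=0$, the minimum principle shows that $G$ vanishes on an irreducible component $V$ of $\{F=F(0)\}$.

If $|x_{j+1}|\ge\max(3,|x_j|)$ at some point, then the sequence is unbounded there. So on $V$ we have $|x_{j+1}|\le\max(3,|x_j|)$, and the recursion gives $1+|x_j|\le C(1+|x_{j-1}|)^{1/2}$. Hence
$$|x_j|\le C_j(1+|x_0|)^{2^{-j}}\quad\text{on }V .$$
In particular $V$ is a branched cover of the $x_0$-plane, of some finite degree $d$. When $2^j>d$, the elementary symmetric functions of the values of $x_j$ are entire functions of sublinear growth, and so they are constant. Thus $x_j$ and $x_{j+1}$ are constant on $V$. This is impossible, because they form a coordinate system on $\mathbb C^2$. ∎
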